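# A direct Quillen equivalence between equivariant Γ-spaces and E∞-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. Santhanam showed that algebras over a genuine $E_\infty$ $G$-operad and special equivariant Γ-spaces are connected by a zigzag of Quillen equivalences. We give a short proof that produces a single explicit Quillen equivalence and needs no cofibration hypothesis on the operad. It uses no category of operators and no intermediate model category. The $E_\infty$ condition enters in only one lemma, which reduces to a calculation with free algebras on discrete $G$-sets.

## 1. Statement and context

Spaces are compactly generated and weak Hausdorff. An *equivalence* of $G$-spaces is a $G$-map that is a weak equivalence on $H$-fixed points for all $H\le G$. Based $G$-spaces carry the usual model structure with these equivalences.

The letters $R,S$ denote finite based $G$-sets, and $Y^S$ is the $G$-space of based maps $S\to Y$. When a functor on finite sets is evaluated at a set with a group action, the value carries the diagonal action. Thus $g$ acts on $X(S)$ by $g\circ X(g)$, or by $g\circ X(g^{-1})$ if $X$ is contravariant.

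**Γ-spaces.** Let Γ be the category of the based sets $\mathbf n=\{0,\dots,n\}$. A *Γ-space* is a functor $X$ from Γ to based $G$-spaces with $X(\mathbf 0)=*$. It is *special* if, for every $S$, the Segal map $X(S)\to X(\mathbf 1)^S$ given by the projections $p_s\colon S\to\mathbf 1$ is an equivalence. Put $\Gamma^S(R)=R^S$ and $\mathbb S=\Gamma^{\mathbf 1}$. The Segal map is corepresented by
$$j_S\colon S\wedge\mathbb S\longrightarrow\Gamma^S .$$

In the *level* model structure, weak equivalences and fibrations are detected on all the spaces $X(S)^H$. Its generating cofibrations are obtained by smashing those of based $G$-spaces with the $\Gamma^S$.

Let $\mathcal M$ be the left Bousfield localization at the maps $G/H_+\wedge j_S$. Its fibrant objects are the special Γ-spaces, and we call its weak equivalences *local equivalences*. This is the model structure used in [Sa], since a model structure is determined by its cofibrations and fibrant objects.

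**Algebras.** Let $\mathcal E$ be an $E_\infty$ $G$-operad: $\mathcal E(0)=*$, and each $\mathcal E(n)$ is a universal principal $(G,\Sigma_n)$-bundle. We index $\mathcal E$ on all finite sets and use the bundle condition in the following form.

- **(E1)** $\mathcal E(n)\to\mathcal E(n)/\Sigma_n$ is a principal $\Sigma_n$-bundle.
- **(E2)** $\mathcal E(I)^H$ is weakly contractible for every $H\le G$ and every finite $H$-set $I$.

Let $\mathcal A$ be the model category of $\mathcal E$-algebras, with weak equivalences and fibrations detected in $G$-spaces. All its objects are fibrant. Write $\mathbb E K$ for the free algebra on a based $G$-space $K$, and put $F=\mathbb E\mathbf 1$.

The model structures on $\mathcal M$ and $\mathcal A$ are the given data of the theorem. They come from the standard transfer and localization theorems [BeM, §§2.5–2.6], [Hi, Theorem 4.1.1].

**Theorem.** *Let $Q$ be the standard cofibrant resolution in $\mathcal A$, recalled in §4, and define $C\colon\Gamma^{\mathrm{op}}\to\mathcal A$ by $C(\mathbf n)=Q(F^{\mathbf n})$. Then*
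$$LX=\int^{\mathbf n}X(\mathbf n)\otimes C(\mathbf n),\qquad NA(\mathbf n)=\operatorname{Map}_{\mathcal E}(C(\mathbf n),A)$$
*define a Quillen equivalence $L\colon\mathcal M\rightleftarrows\mathcal A\colon N$.*

Here $\operatorname{Map}_{\mathcal E}$ is the $G$-space of not necessarily equivariant algebra maps, and $\otimes$ is the corresponding tensor with based $G$-spaces.

### Previous proofs

May and Thomason [MT] compared the nonequivariant theories through the category of operators $\widehat{\mathcal E}$. Santhanam [Sa, Theorem 6.2] extended their method. Assuming that $\{1\}\to\mathcal E(1)$ is a Hurewicz cofibration, she obtained a zigzag of Quillen equivalences through $\widehat{\mathcal E}$-spaces. May, Merling and Osorno [MMO] give a detailed treatment of this route. Its main difficulty is to control, on all twisted fixed points, the monad that $\widehat{\mathcal E}$ defines on an auxiliary category of diagrams.

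Lenz [L2] proves a $G$-global refinement as an equivalence of quasi-categories, using parsummable simplicial sets and the theory in [L1]. Marc [Mc] compares algebras over Rubin's $N_\infty$-operads with higher Mackey functors, using a separate theorem on sifted homotopy colimits. For trivial $G$, Boavida de Brito and Moerdijk [BoM] give a comparison through dendroidal spaces.

### What is new

The theorem contains Santhanam's. It replaces her zigzag by one adjunction and removes her hypothesis on the unit.

The main contribution is the proof. We study the Γ-space of iterated coproducts of a free algebra (Lemma 1). We then observe that $LX$ is, by construction, a realization of free algebras, so the unit of the adjunction can be checked one simplicial degree at a time. This avoids monads on diagram categories, the analysis of pushouts of algebras, and monadicity theorems. None of the comparison results above is used.

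Several ingredients have precedents.

- The form of the adjunction follows that of Sagave and Schlichtkrull [SS] for commutative $\mathcal I$-space monoids.
- Γ-spaces built from sums go back to Segal [Se] and are also used in [L1].
- Lemma 1(b) is an equivariant form of the special Barratt–Priddy–Quillen theorem of [BoM]. Our proof of it was suggested by Schlichtkrull's use of injections in [Sc].
- The resolution $Q$ is a monadic bar construction, as in [May].

## 2. Standard tools

Nothing in this section uses (E1) or (E2).

**(A) Localization** [Hi, Chapter 3]. Level equivalences are local equivalences, and local equivalences between special Γ-spaces are level equivalences. Homotopy colimits preserve local equivalences. A left Quillen functor on the level structure remains left Quillen on $\mathcal M$ if it sends the maps $G/H_+\wedge j_S$ to weak equivalences.

Directly from the definition, a map of special Γ-spaces is a level equivalence as soon as it is an equivalence at $\mathbf 1$.

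**(B) Homotopy colimits.** An *h-cofibration* is a $G$-map with the unbased equivariant homotopy extension property. A space is *well-based* if its basepoint inclusion is an h-cofibration. A simplicial object is *good* if its terms are well-based and its degeneracies are h-cofibrations. For Γ-spaces, these conditions are imposed at every $S$.

For well-based $G$-spaces, the following are homotopy colimits: wedges, pushouts along h-cofibrations, sequential colimits of h-cofibrations, and realizations of good simplicial objects. For the last, apply [Se, Proposition A.1] to fixed points. The same holds for Γ-spaces, because the evaluation functors are left Quillen for the level structure and jointly detect level equivalences. Hence these constructions preserve both level and local equivalences.

Smashing with a cofibrant based $G$-space $K$ also preserves both kinds of equivalence between well-based Γ-spaces. For local equivalences, this holds because $Y^K$ is special whenever $Y$ is.

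Realization commutes with finite products. So the realization of a good simplicial object of special Γ-spaces is special. It is also well-based.

**(C) Coends.** Let $M$ be a functor from $\Gamma^{\mathrm{op}}$ to based $G$-spaces or to Γ-spaces, with $M(\mathbf 0)=*$. Put
$$X\wedge_\Gamma M=\int^{\mathbf n}X(\mathbf n)\wedge M(\mathbf n).$$
Suppose that $X$ is cofibrant and that $M\to M'$ is, at every $S$, a cofibration between well-based objects. Then so is $X\wedge_\Gamma M\to X\wedge_\Gamma M'$. The same holds with "h-cofibration" or "local equivalence" in place of "cofibration".

Indeed, the Yoneda lemma gives $(K\wedge\Gamma^S)\wedge_\Gamma M=K\wedge M(S)$. The assertions follow by induction over the cells of $X$, using the pushout-product property in the first two cases and (B) in the third.

**(D) Free quotients.** A *graph subgroup* of $G\times\Sigma_n$ is the graph $\Lambda_\rho$ of a homomorphism $\rho\colon H\to\Sigma_n$ with $H\le G$. Let $Z'\to Z$ be a $(G\times\Sigma_n)$-map that is a weak equivalence on the fixed points of all graph subgroups. Suppose that $Z\to Z/\Sigma_n$ is a principal bundle. Then, for every $(G\times\Sigma_n)$-set $P$, the map
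$$Z'\times_{\Sigma_n}P\longrightarrow Z\times_{\Sigma_n}P$$
is an equivalence.

To see this, absorb $P$ into $Z$ and $Z'$. Both are then principal bundles over their orbit spaces. The part of $Z$ over $(Z/\Sigma_n)^H$ is $\coprod_{\rho\colon H\to\Sigma_n}Z^{\Lambda_\rho}$, and similarly for $Z'$. A map of principal $\Sigma_n$-bundles that is a weak equivalence on total spaces is one on base spaces.

**(E) Algebras.** Let $\mathrm{Inj}$ be the category of finite sets and injections. Inserting the point of $\mathcal E(0)$ into unused inputs makes $\mathcal E$ a contravariant functor on $\mathrm{Inj}$, and
$$\mathbb EK=\int^{I\in \mathrm{Inj}}\mathcal E(I)\times K^I .$$
Thus $\mathbb E$ preserves based homotopies and commutes with realization.

Cotensors in $\mathcal A$ are formed in based $G$-spaces. Consequently $\mathcal A$ is a model category enriched in based $G$-spaces, and $J\otimes\mathbb EK=\mathbb E(J\wedge K)$.

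The realization $|A_\bullet|$ of the underlying spaces of a simplicial algebra is again an algebra. Any finite tuple of its points can be represented using a single point of a single simplex. Hence a map $|A_\bullet|\to B$ is an algebra map exactly when all its adjoints $A_q\to B^{\Delta^q_+}$ are. So $|A_\bullet|$ is also the realization formed in $\mathcal A$, and it commutes with tensors and colimits of algebras.

## 3. Free algebras

For an algebra $A$, define a Γ-space $TA$ by
$$TA(R)=R\otimes A .$$
Thus $TA(\mathbf n)$ is the underlying space of the coproduct of $n$ copies of $A$. By (E),
$$TA(\mathbf 1)=A,\qquad T\mathbb EK=\mathbb E(K\wedge-),\qquad T|A_\bullet|=|TA_\bullet| .$$

**Lemma 1.** *Let $K$ be a cofibrant based $G$-space.*

*(a) The Γ-space $T\mathbb EK$ is special.*

*(b) The inclusion of generators $K\wedge\mathbb S\to T\mathbb EK$ is a local equivalence.*

*Proof.* For a functor $Z$ from $\mathrm{Inj}^{\mathrm{op}}$ to unbased $G$-spaces and a $G$-set $D$, we have
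$$\int^I Z(I)_+\wedge (D_+)^I\;\cong\;\Big(\coprod_{n\ge1}Z(n)\times_{\Sigma_n}D^n\Big)_+ . \tag{1}$$
This is because a function $I\to D_+$ is the same as a function from a subset of $I$ to $D$. In particular, $\mathbb E(D_+)=\coprod_{n\ge0}\mathcal E(n)\times_{\Sigma_n}D^n$.

The map $|\operatorname{Sing}K|\to K$ is a based $G$-homotopy equivalence. We may therefore assume that $K=|K_\bullet|$ for a simplicial based $G$-set $K_\bullet$. The simplicial Γ-spaces $K_\bullet\wedge\mathbb S$ and $T\mathbb EK_\bullet$ are good: by (1), their basepoints and degeneracies are inclusions of open and closed subspaces. By (B), it suffices to treat $K=D_+$ for a $G$-set $D$.

(a) Write $S=U_+$, and put
$$W_n=\coprod_{f\in U^n}\ \prod_{u\in U}\mathcal E(f^{-1}u).$$
By (E1), $W_n\to W_n/\Sigma_n$ is a principal bundle. Expanding both sides by (1), the Segal map $\mathbb E(D_+\wedge S)\to\mathbb E(D_+)^S$ becomes
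$$\coprod_n(\mathcal E(n)\times U^n)\times_{\Sigma_n}D^n\longrightarrow\coprod_n W_n\times_{\Sigma_n}D^n .$$
It is induced by the maps $\mathcal E(n)\times U^n\to W_n$ that send $(e,f)$ to the restrictions of $e$ to the fibres of $f$.

A graph subgroup makes $I=\{1,\dots,n\}$ an $H$-set. On its fixed points, the last map is the disjoint union, over all $H$-maps $f\colon I\to U$, of the maps
$$\mathcal E(I)^H\longrightarrow\prod_{[u]\in U/H}\mathcal E(f^{-1}u)^{H_u},$$
where $H_u$ is the stabilizer of $u$. Both sides are weakly contractible by (E2). Now (D) proves (a).

(b) For $Z$ as above, define a Γ-space by
$$\widehat Z(R)=\int^I Z(I)_+\wedge R^I .$$
The term $I=\{1\}$ gives a map $\lambda_Z\colon Z(1)_+\wedge\mathbb S\to\widehat Z$. We claim that *$\lambda_Z$ is a local equivalence whenever every $Z(n)\to Z(n)/\Sigma_n$ is a principal bundle.*

First let $Z=G\times_H\mathrm{Inj}(-,I)$ for a finite $H$-set $I$. This functor corepresents $Y\mapsto Y(I)^H$. By the Yoneda lemma, $\lambda_Z=G_+\wedge_H j_{I_+}$. As an $H$-set, $I_+$ is a wedge summand of $S=(G\times_HI)_+$. Hence $\lambda_Z$ is a retract of $G/H_+\wedge j_S$, and so it is a local equivalence between cofibrant objects.

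The source and target of $\lambda_Z$ preserve colimits in $Z$, and they turn products with a space into smash products. By (B), the claim therefore holds for every cell complex with cells $(G\times_H\mathrm{Inj}(-,I))\times\Delta^k$.

For general $Z$, the small object argument gives such a cell complex $Z'$ and a map $Z'\to Z$ for which every $Z'(I)^H\to Z(I)^H$ is a weak equivalence. This induces a level equivalence between the sources of $\lambda_{Z'}$ and $\lambda_Z$. By (1) and (D), it also induces one between their targets. The claim follows.

Now take $Z(I)=\mathcal E(I)\times D^I$. By (1), the natural map
$$\widehat Z\to T\mathbb E(D_+),\qquad [e,d,r]\mapsto[e;(d_i\wedge r_i)_i],$$
is an isomorphism. The map in (b) is thus the composite
$$D_+\wedge\mathbb S\longrightarrow(\mathcal E(1)\times D)_+\wedge\mathbb S\xrightarrow{\ \lambda_Z\ }\widehat Z .$$
The first arrow is a level equivalence by (E2). The second is a local equivalence by (E1) and the claim. ∎

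## 4. The standard resolution

Call a simplicial algebra $A_\bullet$ *free* if $A_q=\mathbb EJ_q$ with $J_q$ cofibrant, and each degeneracy is $\mathbb E$ applied to a cofibration. No condition is imposed on the faces.

**Lemma 2.** *If $A_\bullet$ is free, then $TA_\bullet$ is good, and $T|A_\bullet|$ is special and well-based.*

*Proof.* A degeneracy $\mathbb E(J_q\wedge R)\to\mathbb E(J_{q+1}\wedge R)$ has a retraction, so it is a closed embedding. Let $(h_t,u)$ present $(J_{q+1}\wedge R,\,J_q\wedge R)$ as a $G$-NDR pair. Then $\mathbb E(h_t)$ and $[e;x]\mapsto\max_i u(x_i)$ present the pair of free algebras as a $G$-NDR pair. The same argument applies to the basepoint inclusions. So $TA_\bullet$ is good, and the rest follows from Lemma 1(a) and (B). ∎

The adjunction between simplicial based $G$-sets and algebras gives a comonad $\bot A=\mathbb E|\operatorname{Sing}A|$. Its simplicial resolution is
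$$Q_qA=\bot^{q+1}A=\mathbb E|V_qA|,\qquad V_qA=\operatorname{Sing}\bot^qA .$$
Put $QA=|Q_\bullet A|$, with augmentation $\varepsilon\colon QA\to A$.

**Lemma 3.** *The simplicial algebra $Q_\bullet A$ is free, $QA$ is cofibrant, and $\varepsilon$ is an equivalence.*

*Proof.* All degeneracies, and all faces except $d_0$, are induced by maps between the $V_qA$. Since $d_{i+1}s_i=\mathrm{id}$, these degeneracies are injective. Hence $Q_\bullet A$ is free.

The unit embeds $V_qA$ in $\operatorname{Sing}Q_qA$, compatibly with these operators. If $s_iy$ lies in $V_{q+1}A$, then $y=d_{i+1}s_iy$ lies in $V_qA$. The Eilenberg–Zilber lemma for $q\mapsto\operatorname{Sing}Q_qA$ therefore shows that each element of $V_qA$ is uniquely an iterated degeneracy of a nondegenerate element of some $V_pA$. So the latching maps of $V_\bullet A$ are injective. Applying the left adjoint $\mathbb E|-|$ shows that $Q_\bullet A$ is Reedy cofibrant in $\mathcal A$. Its realization is therefore cofibrant.

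Finally, $\operatorname{Sing}Q_\bullet A\to\operatorname{Sing}A$ has an extra degeneracy, so it becomes a homotopy equivalence after realization. The maps $|\operatorname{Sing}Q_qA|\to Q_qA$ form a degreewise equivalence of simplicial $G$-spaces. Its source is good, and so is its target by Lemma 2. By (B), $\varepsilon$ is an equivalence. ∎

## 5. Proof of the theorem

We have $Q(*)=*$, so $C(\mathbf 0)=*$. The construction $Q$ is functorial for nonequivariant algebra maps and commutes with forming diagonal actions. Hence $C(S)=Q(F^S)$, which is cofibrant for every finite based $G$-set $S$.

### Step 1. The adjunction is Quillen, and $N$ reflects weak equivalences

The functors $L$ and $N$ are adjoint by construction. Since $NA(S)=\operatorname{Map}_{\mathcal E}(C(S),A)$ and $C(S)$ is cofibrant, $N$ is right Quillen for the level structure.

The generator $\iota\in F$, regarded as a vertex of $\operatorname{Sing}F$, gives a $G$-fixed point $c\in C(\mathbf 1)$ with $\varepsilon(c)=\iota$. Define an algebra map
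$$\sigma_S\colon\mathbb ES\to C(S),\qquad s\mapsto p_s^*c .$$
The composite $\varepsilon\sigma_S\colon\mathbb ES\to F^S$ is the Segal map of $TF$, since the two agree on generators. By Lemmas 1(a) and 3, $\sigma_S$ is an equivalence between cofibrant algebras.

The map $Lj_S\colon S\otimes C(\mathbf 1)\to C(S)$ satisfies $Lj_S\circ(S\otimes\sigma_{\mathbf 1})=\sigma_S$. It is therefore an equivalence between cofibrant algebras, and so is $L(G/H_+\wedge j_S)=G/H_+\otimes Lj_S$. By (A), $L$ is left Quillen on $\mathcal M$. In particular, every $NA$ is special.

Evaluation at $c$ is a natural equivalence
$$\sigma_{\mathbf 1}^*\colon NA(\mathbf 1)\longrightarrow\operatorname{Map}_{\mathcal E}(F,A)=A . \tag{2}$$
Hence $N$ preserves and reflects weak equivalences.

### Step 2. For cofibrant $X$, the Γ-space $TLX$ is special and locally equivalent to $X$

Put $K_q(S)=|V_q(F^S)|$ and $C_q=\mathbb EK_q$, so that $C=|C_\bullet|$. Put $J_q=X\wedge_\Gamma K_q$. Since $\mathbb E$ and realization commute with tensors and colimits,
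$$LX=\big|\,[q]\mapsto\mathbb EJ_q\,\big| .$$
This simplicial algebra is free by (C). So $TLX$ is special by Lemma 2.

There are maps of Γ-spaces, natural in $S$,
$$\Gamma^S=\mathbb S^S\xrightarrow{\ a\ }(TF)^S\xleftarrow{\ b\ }TC(S).$$
Here $a$ is induced by the inclusion of generators $\mathbb S\to TF$, and $b$ is induced by $\varepsilon$ and the projections of $F^S$. Applying $X\wedge_\Gamma-$ gives the first two arrows in
$$X\xrightarrow{\ \alpha\ }X\wedge_\Gamma(TF)^{(-)}\xleftarrow{\ \beta\ }X\wedge_\Gamma TC\xrightarrow{\ \gamma\ }TLX . \tag{3}$$
The third is the assembly map, induced by
$$X(\mathbf n)\wedge\big(R\otimes C(\mathbf n)\big)\longrightarrow R\otimes\big(X(\mathbf n)\otimes C(\mathbf n)\big)\longrightarrow R\otimes LX .$$
We show that all three arrows are local equivalences. Note that the sources and targets of $a$ and $b$ are well-based, by (1) and Lemma 2.

*The map α.* The composite $a\circ j_S$ factors as
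$$S\wedge\mathbb S\longrightarrow T\mathbb ES\longrightarrow(TF)^S .$$
The first map is a local equivalence by Lemma 1(b). At $R$, the second is the Segal map $\mathbb E(S\wedge R)\to(\mathbb ER)^S$, which is an equivalence by Lemma 1(a). Since $j_S$ is a local equivalence, so is $a$. By (C), so is $\alpha$.

*The map β.* The source and target of $b$ are special, by Lemmas 2 and 1(a). At $\mathbf 1$, the map $b$ is the equivalence $\varepsilon\colon C(S)\to F^S$. So $b$ is a level equivalence, and $\beta$ is a local equivalence by (C).

*The map γ.* This is the realization of the assembly maps
$$\gamma_q\colon X\wedge_\Gamma T\mathbb EK_q\longrightarrow T\mathbb EJ_q .$$
Both simplicial objects are good, by Lemma 2 and (C). Consider
$$J_q\wedge\mathbb S=X\wedge_\Gamma(K_q\wedge\mathbb S)\longrightarrow X\wedge_\Gamma T\mathbb EK_q\xrightarrow{\ \gamma_q\ }T\mathbb EJ_q .$$
The first map is a local equivalence by Lemma 1(b) for the spaces $K_q(S)$, together with (C). The composite is the inclusion of generators, which is a local equivalence by Lemma 1(b) for $J_q$. Hence each $\gamma_q$ is a local equivalence. By (B), so is $\gamma$.

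### Step 3. The unit is a weak equivalence

Let $X$ be cofibrant and special. The space $X(\mathbf 1)$ maps to the values at $\mathbf 1$ of the four terms of (3), sending $x$ respectively to
$$x,\qquad [x,\iota],\qquad [x,c],\qquad u(x):=[x,c]\in LX .$$
These maps commute with $\alpha$, $\beta$ and $\gamma$.

Apply a functorial fibrant replacement in $\mathcal M$ to (3). By (A), all three arrows become level equivalences. The two end terms are already special, so they change only by level equivalences. Evaluate at $\mathbf 1$. The map from $X(\mathbf 1)$ to the first term is an equivalence, hence so is the map to the last. Therefore $u\colon X(\mathbf 1)\to LX$ is an equivalence.

The map $u$ is the composite of the unit $X(\mathbf 1)\to NLX(\mathbf 1)$ with the equivalence (2). Thus the unit $X\to NLX$ is a map of special Γ-spaces that is an equivalence at $\mathbf 1$. It is therefore a level equivalence.

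An arbitrary cofibrant $X$ admits a trivial cofibration in $\mathcal M$ to a special Γ-space, and $NL$ sends this map to a weak equivalence. So the unit is a local equivalence for every cofibrant $X$.

A Quillen adjunction is a Quillen equivalence if its right adjoint reflects weak equivalences between fibrant objects and its derived unit is a weak equivalence on cofibrant objects [Ho, Corollary 1.3.16]. Step 1 gives the first condition. Since every algebra is fibrant, we have just proved the second. ∎

## References

[BeM] C. Berger and I. Moerdijk, *Axiomatic homotopy theory for operads*, Comment. Math. Helv. 78 (2003), 805–831.

[BoM] P. Boavida de Brito and I. Moerdijk, *Dendroidal spaces, Γ-spaces and the special Barratt–Priddy–Quillen theorem*, arXiv:1701.06459.

[Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.

[Ho] M. Hovey, *Model Categories*, Amer. Math. Soc., 1999.

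[L1] T. Lenz, *G-global homotopy theory and algebraic K-theory*, arXiv:2012.12676.

[L2] T. Lenz, *Genuine versus naïve symmetric monoidal G-categories*, Doc. Math. 28 (2023), 1079–1161.

[Mc] G. Marc, *A higher Mackey functor description of algebras over an $N_\infty$-operad*, arXiv:2402.12447; and *On sifted homotopy colimits of algebras over an $N_\infty$-operad*, arXiv:2604.00734.

[May] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, Springer, 1972.

[MMO] J. P. May, M. Merling and A. M. Osorno, *Equivariant infinite loop space theory, the space level story*, arXiv:1704.03413.

[MT] J. P. May and R. Thomason, *The uniqueness of infinite loop space machines*, Topology 17 (1978), 205–224.

[Sa] R. Santhanam, *Units of equivariant ring spectra*, arXiv:0912.4346.

[Sc] C. Schlichtkrull, *The homotopy infinite symmetric product represents stable homotopy*, Algebr. Geom. Topol. 7 (2007), 1963–1977.

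[Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

[SS] S. Sagave and C. Schlichtkrull, *Group completion and units in $\mathcal I$-spaces*, arXiv:1111.6413.
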